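# ON THE RECURRENCE OF WIENER SAUSAGES IN RIEMANNIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Gurel-Gurevich and Lyons predicted that a Wiener sausage with reflecting boundary is almost surely recurrent. We find exactly which lower curvature bounds guarantee this. The prediction holds on every complete manifold with Ricci curvature bounded below. It can fail in every dimension $d\ge2$ if the lower bound is allowed to tend to $-\infty$, however slowly. For surfaces of finite genus there is a different threshold, given by an integral test.

## 1. Introduction.

Let $M$ be a complete connected Riemannian manifold of dimension $d\ge2$. Let $X$ be Brownian motion on $M$, with lifetime $\zeta\le\infty$ and range $\mathcal X=\{X_t:0\le t<\zeta\}$. The Wiener sausage of radius $r>0$ is the open set
$$S_r=\{x\in M:\operatorname{dist}(x,\mathcal X)<r\}.\tag{1.1}$$

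Benjamini, Gurel-Gurevich and Lyons [BGL] proved that the edges crossed by a random walk on any network almost surely form a recurrent graph. They also stated the expectation that the Brownian analogue is true, namely that the Wiener sausage with reflecting boundary conditions is almost surely recurrent (parabolic). The boundary of $S_r$ is not smooth, so we define recurrence through the Dirichlet form of reflecting Brownian motion; see [FOT, Theorem 1.6.3].

**Definition 1.1.** *An open set $S\subset M$ is recurrent if there are $f_i\in W^{1,2}(S)$ such that $f_i\to1$ a.e. and $\int_S|\nabla f_i|^2\to0$.*

**Problem 1.2.** *Is $S_r$ almost surely recurrent? If this is not always so, which geometric assumptions on $M$ are needed?*

We know of no earlier solution of this problem. The theorem of [BGL] needs no assumption on the network, but a sausage contains points that the path never visits, and this makes the geometry matter. Fix $o\in M$ and write $|x|=\operatorname{dist}(o,x)$. For a nondecreasing function $k:[0,\infty)\to(0,\infty)$, consider the condition
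$$\operatorname{Ric}_x\ge-k(|x|)\qquad\text{for all $x$ outside a compact set.}\tag{1.2}$$
We obtain the following results.

(i) In every dimension, (1.2) guarantees almost sure recurrence of the sausages if and only if $k$ is bounded (Theorem 4.1).

(ii) For orientable surfaces of finite genus, (1.2) guarantees it if and only if $\int^\infty k(t)^{-1/2}dt=\infty$ (Theorem 3.1).

(iii) On every complete manifold, the sausage is recurrent if its radius is reduced to the local curvature scale (Theorem 4.1(i)).

(iv) A sausage whose radius grows arbitrarily slowly can fail to be recurrent on a surface of bounded curvature (Remark 4.4).

For example, let $k(t)=(1+t)^\alpha$ with $\alpha\ge0$. For complete metrics on $\mathbb R^2$, condition (1.2) suffices exactly when $\alpha\le2$. For arbitrary surfaces it suffices only when $\alpha=0$.

The positive half of (i) is a short adaptation of the first moment argument in [BGL]. Most of the work goes into (ii) and the negative half of (i). The counterexample in (i) is built on a chain of expanders, a device used in [BGS] to produce a random walk path with finitely many cutpoints. To analyze it, we apply the Ray–Knight theorem to the Green function evaluated along the path, as is done in [BBC] for boundary local time in a chain of blocks.

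Section 2 collects preliminary facts. Section 3 treats surfaces of finite genus by conformal methods. Section 4 deals with general manifolds.

## 2. Recurrent sets and the Green function.

We write $B(x,r)$ for an open geodesic ball and $T_F$ for the hitting time of a set $F$. The letters $c,C$ denote positive finite constants whose values may change. Unless stated otherwise, $X$ starts at an arbitrary point $x_0$.

We use the following standard facts; see [G]. The manifold $M$ fails to be recurrent exactly when $-\Delta$ has a minimal positive Green function $G$. In that case $X_t$ leaves every compact set as $t\uparrow\zeta$. Moreover, for compact $F$,
$$\mathbf P_{x_0}(T_F<\zeta)\le\operatorname{cap}(F)\,\sup_F G(x_0,\cdot).\tag{2.1}$$
Here $\operatorname{cap}(F)$ is the infimum of $\int|\nabla f|^2$ over compactly supported Lipschitz functions equal to $1$ on $F$.

**Lemma 2.1.** *(i) An open subset of a recurrent set is recurrent.*

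*(ii) The functions in Definition 1.1 may be chosen to have bounded support and to converge to $1$ in $W^{1,2}_{\rm loc}(S)$.*

*(iii) Suppose that $M$ has an end $(t_0,\infty)\times Z$, with $Z$ compact, on which the metric is $dt^2+\mathsf g_t$ and the volume element is $A(t)\,dt\,dz$. If $\int_{t_0}^\infty dt/A(t)<\infty$, then no open set containing this end is recurrent.*

**Proof.** For (i), restrict the functions $f_i$.

For (ii), first truncate so that $0\le f_i\le1$. Then multiply $f_i$ by $\min(1,(2-|x|/s_i)^+)$, where $s_i\to\infty$ and $\|f_i\|_2/s_i\to0$.

For (iii), let $f$ have bounded support. The Cauchy–Schwarz inequality along the rays gives
$$\int_Zf(t,z)^2dz\le\Big(\int_{t_0}^\infty\frac{ds}{A(s)}\Big)\int|\nabla f|^2\qquad\text{for a.e. }t>t_0.$$
This rules out a sequence as in (ii). ∎

**Lemma 2.2.** *Suppose that $M$ is not recurrent, and let $g=G(x_0,\cdot)$. Then $g(X_t)\to0$ a.s. as $t\uparrow\zeta$. For every lower semicontinuous $\phi\ge0$ on $(0,\infty)$,*
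$$\int_M\phi(g)|\nabla g|^2\le\int_0^\infty\phi(t)\,dt.\tag{2.2}$$

**Proof.** Exhaust $M$ by smooth relatively compact domains $D_i\ni x_0$, and let $g_i$ be their Green functions with pole $x_0$. The flux of $g_i$ through each regular level set is $1$. By the coarea formula, (2.2) holds with equality for $g_i$ on $D_i$. Since $g_i\to g$ in $C^1_{\rm loc}(M\setminus\{x_0\})$, Fatou's lemma gives (2.2).

If $X$ starts at $x\ne x_0$, then $g(X)$ is a positive local martingale, so it converges. The limit is $0$ because $\mathbf E_xg(X_{T_{\partial D_i}})=g(x)-g_i(x)\to0$. For the starting point $x_0$, use the strong Markov property on a small sphere. ∎

**Lemma 2.3.** *Let $L^t$ be the total local time at level $t$ of a one-dimensional Brownian motion started at a positive point and stopped at $0$. Almost surely,*
$$L^t\ge\exp(-t^{-1/2})\qquad\text{for all sufficiently small }t>0.$$

**Proof.** By the Ray–Knight theorem [RY, Theorem XI.2.2], for $t$ between $0$ and the starting point the process $L^t$ has the law of $|\beta_t|^2$. Here $\beta$ is planar Brownian motion started at the origin. Spitzer's estimate [S] and scaling give
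$$\mathbf P\Big(\inf_{s\le t\le2s}|\beta_t|^2<\eta\Big)\le\frac{C}{\log(s/\eta)},\qquad 0<\eta<s/2.$$
Take $s=2^{-i}$ and $\eta=\exp(-(2s)^{-1/2})$. The probabilities are $O(2^{-i/2})$, so the Borel–Cantelli lemma applies. ∎

## 3. Surfaces of finite genus.

On a surface, (1.2) is a lower bound on the Gauss curvature $K$.

**Theorem 3.1.** *(i) Let $M$ be a complete orientable surface of finite genus satisfying (1.2), where*
$$\int^\infty\frac{dt}{\sqrt{k(t)}}=\infty.\tag{3.1}$$
*Then almost surely $S_r$ is recurrent for every $r>0$.*

*(ii) If (3.1) fails, there is a smooth complete rotationally symmetric metric on $\mathbb R^2$ satisfying (1.2) for which, almost surely, no $S_r$ is recurrent.*

An open Riemann surface of finite genus embeds conformally in a compact Riemann surface [Bc]. For part (i), fix such an embedding $\varphi:M\to\Sigma$ and a smooth conformal metric on $\Sigma$. We first prove a length–area estimate.

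**Lemma 3.2.** *If $K\ge-\delta^{-2}$ on $B(y,2\delta)$, then*
$$\big(\operatorname{diam}\varphi(B(y,\delta))\big)^2\le C\operatorname{area}\varphi(B(y,2\delta)),$$
*where $C$ depends only on $\Sigma$.*

**Proof.** Let $f=\min(1,(2-\operatorname{dist}(y,\cdot)/\delta)^+)$. Bishop's volume comparison gives $\int|\nabla f|^2\le C$. Transfer $f$ to $\Sigma$ and extend it by zero. This does not change its Dirichlet integral.

Choose $\lambda_0>0$ so that every circle of radius $t\le\lambda_0$ in $\Sigma$ is a smooth closed curve of length at least $t$. Put
$$E=\varphi(B(y,\delta)),\qquad \lambda=\min(\lambda_0,\operatorname{diam}E),\qquad A=\operatorname{area}\varphi(B(y,2\delta)).$$
For $\lambda/4<t<\lambda/2$, the circle of radius $t$ about $\varphi(y)$ meets the connected set $E$, where $f=1$. Let $l(t)$ be the length of $\{f>0\}$ on this circle, and let $e(t)$ be the integral of $|\nabla f|^2$ over the circle.

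If $f$ vanishes somewhere on the circle, then $l(t)e(t)\ge1$. Otherwise $l(t)\ge\lambda/4$. In both cases
$$1\le\sqrt{l(t)e(t)}+4l(t)/\lambda.$$
Integrating in $t$ gives $\lambda/4\le C\sqrt A+4A/\lambda$, so $\lambda^2\le CA$. Finally, $\operatorname{diam}E\le C\lambda$ because $\Sigma$ is compact. ∎

**Proof of Theorem 3.1.** (i) By Lemma 2.1(i), we may fix $r$ and assume that $M$ is not recurrent. We may also assume that $k\ge1$. For large integers $j$, put
$$Z_j=\{x:j-1\le|x|\le j+1\},\qquad \lambda_j=\sup_{x\in Z_j}\operatorname{diam}\varphi(B(x,r)).$$
Let $A_j$ be the area of the image under $\varphi$ of the shell $\{j-r-3<|x|<j+r+3\}$. The shells have bounded overlap and $\varphi$ is injective, so $\sum_jA_j<\infty$.

Let $\delta=k(j+r+3)^{-1/2}$. Consider a minimizing geodesic of length less than $r$ that starts in $Z_j$. Cover it by at most $1+r/\delta$ balls of radius $\delta$, with centers spaced $\delta$ apart along it. The doubled balls lie in the shell, and no point belongs to more than five of them. Lemma 3.2 and the Cauchy–Schwarz inequality give
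$$\lambda_j^2\le C(1+r/\delta)A_j\le C(1+r)\sqrt{k(j+r+3)}\,A_j.$$
Hence $\sum_j\lambda_j^2\,k(j+r+3)^{-1/2}<\infty$. By (3.1),
$$\liminf_{j\to\infty}\lambda_j=0.\tag{3.2}$$

The process $\varphi(X)$ is a time change of Brownian motion on $\Sigma$, run until it leaves $\varphi(M)$. That exit time is finite, since Brownian motion on $\Sigma$ is recurrent and $X$ is not. Therefore $\varphi(X_t)$ converges, as $t\uparrow\zeta$, to a point $z\notin\varphi(M)$.

Every point of $S_r\cap Z_j$ is within distance $r$ of some $X_t$ with $|X_t|\ge j-r-1$. The infimum of such times tends to $\zeta$ as $j\to\infty$. By (3.2), along a subsequence there are $\varepsilon_j\to0$ with
$$\varphi(S_r\cap Z_j)\subset B_\Sigma(z,\varepsilon_j).$$

Let $\psi_j$ be the function on $\Sigma$ that equals $0$ on $B_\Sigma(z,\varepsilon_j)$, equals $1$ outside $B_\Sigma(z,\sqrt{\varepsilon_j})$, and is affine in $\log\operatorname{dist}(z,\cdot)$ in between. Define
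$$f_j=(\psi_j\circ\varphi)\mathbf 1_{\{|x|<j\}}\quad\text{on }S_r.$$
This function vanishes on $S_r\cap Z_j$, so it belongs to $W^{1,2}(S_r)$. It tends to $1$ pointwise, and conformal invariance gives
$$\int_{S_r}|\nabla f_j|^2\le\int_\Sigma|\nabla\psi_j|^2\le\frac{C}{\log(1/\varepsilon_j)}\to0.$$

(ii) Put $\kappa_j=\sqrt{k(j-1)}$, so that $\sum1/\kappa_j<\infty$. Choose positive integers $p_j\uparrow\infty$ so slowly that
$$p_{j+1}\le2p_j,\qquad\sum_jp_j^2/\kappa_j<\infty.$$
Call the numbers $s=j+i/p_j$, $0\le i<p_j$, *necks*. For such an $s$, set
$$\alpha_s(t)=p_j^{-1}\cosh(\kappa_j(t-s)).$$

Take a smooth concave nondecreasing function $\mu$ with $\mu(u)=u$ for $u\le1/2$ and $\mu(u)=1$ for $u\ge2$. The function $\Psi(u,v)=v\mu(u/v)$ is concave, nondecreasing in each variable and homogeneous of degree one. It satisfies $\Psi(u,v)\ge\frac12\min(u,v)$.

Between consecutive large necks $s<s'$, define $\alpha=\Psi(\alpha_s,\alpha_{s'})$. Since $\kappa_j/p_j\to\infty$, we have $\alpha=\alpha_s$ near each large neck $s$. So $\alpha$ is smooth on a half-line. Extend it so that $dt^2+\alpha(t)^2d\theta^2$ is a smooth complete metric on $\mathbb R^2$.

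On $[s,s']\subset[j,j+1]$, concavity and Euler's identity give
$$\alpha''\le\Psi_u\alpha_s''+\Psi_v\alpha_{s'}''\le\kappa_{j+1}^2\alpha\le k(t)\alpha.$$
Since $K=-\alpha''/\alpha$, condition (1.2) holds. Also,
$$\int^\infty\frac{dt}{\alpha(t)}\le2\sum_s\int_{\mathbb R}\frac{dt}{\alpha_s(t)}\le2\pi\sum_j\frac{p_j^2}{\kappa_j}<\infty.$$
By Lemma 2.1(iii), $M$ is not recurrent. Hence $X$ tends to infinity and meets the circle $\{t=s\}$ for every large neck $s$.

For a neck in $[j,j+1)$, this circle has length $2\pi/p_j$. So for large $j$, every point with $j\le t<j+1$ is within distance $(1+\pi)/p_j$ of $\mathcal X$. Every $S_r$ therefore contains the complement of a compact set, and Lemma 2.1(iii) shows that it is not recurrent. ∎

**Example 3.3.** Theorem 3.1(i) does not extend to three-dimensional manifolds of finite topological type. Give $\mathbb R^2\times S^1$ a metric that on its end $(t_0,\infty)\times(\mathbb R/\mathbb Z)^2$ equals
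$$dt^2+\alpha^2du^2+\beta^2dv^2,\qquad \alpha=te^{q(t)},\quad\beta=te^{-q(t)},\quad q(t)=2\log t\,\sin(t\log t).$$
The curvature operator has eigenvalues $-\alpha''/\alpha$, $-\beta''/\beta$ and $-\alpha'\beta'/(\alpha\beta)$. These are $O(\log^4t)$, so (1.2) holds with a function $k$ satisfying (3.1). Since $\alpha\beta=t^2$, Lemma 2.1(iii) applies.

Within distance $O(1/\log t)$ of any large $t$ there is a level $s$ with $\alpha(s)=1/s$, and another with $\beta(s)=1/s$. Any two points of the torus at level $t$ are therefore at distance $O(1/\log t)$ in $M$. The path meets all distant tori, so every sausage contains the complement of a compact set and is not recurrent.

## 4. General manifolds.

For a positive continuous function $\rho$ on $M$, let
$$S_\rho=\{x:\operatorname{dist}(x,\mathcal X)<\rho(x)\}.$$

**Theorem 4.1.** *(i) Let $M$ be complete and let $\rho$ be bounded. Suppose that for some constant $\Lambda$,*
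$$\operatorname{Ric}\ge-\Lambda\rho(x)^{-2}\quad\text{on }B(x,4\rho(x)),\qquad x\in M.\tag{4.1}$$
*Then $S_\rho$ is almost surely recurrent. In particular, if the Ricci curvature is bounded below, then almost surely $S_r$ is recurrent for every $r>0$.*

*(ii) Let $d\ge2$ and suppose that $k(t)\to\infty$. There is a complete $d$-dimensional manifold whose sectional curvatures satisfy $|\sec_x|\le k(|x|)$ outside a compact set and on which, almost surely, no $S_r$ is recurrent.*

Before proving the theorem, we construct the manifold in (ii) and establish two lemmas about it.

Choose $1=m_0=m_1\le m_2\le\cdots$ tending to infinity, with
$$m_j\le j\ \ (j\ge1),\qquad m_{j+1}\le2m_j,\qquad m_j^2=o(k(j)).$$
For $j\ge1$, put
$$R_j=2^{-j}m_j^{d-2},\qquad n_j=\Big\lceil R_j^{-1}\Big(\frac1{m_{j-1}}-\frac1{m_j}+\frac1{j^2}\Big)\Big\rceil.$$
Stage $j$ of the construction will consist of $n_j$ blocks, each with resistance comparable to $R_j$. The definitions give
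$$2^jj^{-d}\le n_j\le2^{j+2},\qquad\sum_jn_jR_j<\infty,\qquad\sum_{i>j}n_iR_i\ge\frac1{m_j}.\tag{4.2}$$

Cubic expanders exist on every sufficiently large even number of vertices [Bo]. So there are $h\in(0,1)$ and graphs $H_j$ of maximal degree at most $3$, with vertex sets $V_j$ of size $2^j$, such that
$$e(U,V_j\setminus U)\ge h|U|\qquad\text{whenever }|U|\le\tfrac34\,2^j.\tag{4.3}$$
Here $e(\cdot,\cdot)$ counts the edges between two sets. Color the edges with five colors so that edges sharing a vertex have different colors.

A *cell* of order $j$ is a flat cylinder whose circumference and height are both $2^{-j}$. Its middle circle is its *equator*. Mark five disjoint vertical segments in the interior of its lower third, in the same relative positions in every cell.

A *block* of order $j$ consists of cells $Q_v$, $v\in V_j$, placed at the same height. For each edge $vv'$ of color $i$, slit $Q_v$ and $Q_{v'}$ along their $i$th segments and glue the slits crosswise.

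*Stage* $j$ is a stack of $n_j$ blocks of order $j$. The top of each $Q_v$ is glued to the bottom of the cell with the same label in the next block. At the top of the stage, pinch each boundary circle into a figure eight with equal loops. Glue these loops to the $2^{j+1}$ bottom circles of stage $j+1$. Attach stage $1$ in the same way to the top of a half-infinite cylinder of circumference $1$, and close that cylinder by a point $o$ at height $-\infty$.

The result is a Riemann surface $N$. Away from $o$ it carries a flat metric with cone points of angle $4\pi$. The height $y$ is harmonic on $N\setminus\{o\}$, and each of its level sets has flat length $1$. Its supremum $y_*$ is finite by (4.2).

Multiply the flat metric tensor on stage $j$ by $4^j$. Smooth the result conformally near $o$, near the cone points, and near the levels where two stages meet. Make these changes in small neighborhoods, and in the same way at all places of the same type. We obtain a smooth conformal metric $\mathsf g_0$ with finitely many local models. Its curvature is bounded, its cells have diameter at most $C$, and any curve crossing a block has length at least $c$.

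Let $m$ be a smooth nondecreasing function of the height, equal to $1$ below stage $2$. It rises from $m_{j-1}$ to $m_j$ in a flat band of the first block of stage $j$, and is constant between these bands. Since $m_j\le2m_{j-1}$, we can arrange that the first two derivatives of $\log m$ are bounded with respect to $\mathsf g_0$.

Let $\mathbb T=(\mathbb R/\mathbb Z)^{d-2}$, which is a point if $d=2$. Our manifold is
$$M=N\times\mathbb T,\qquad \mathsf g=m^{-2}(\mathsf g_0+\mathsf g_{\mathbb T}),\tag{4.4}$$
with base point in $\{o\}\times\mathbb T$. The distance from the base point to stage $j$ is at least $c\sum_{i<j}n_i/m_i$, which exceeds $j$ for large $j$. Thus $M$ is complete, and over stage $j$, for large $j$,
$$|\sec_x|\le Cm_j^2\le k(j)\le k(|x|).\tag{4.5}$$
For every cell $Q$ of order $j$,
$$\operatorname{diam}(Q\times\mathbb T)\le C/m_j.\tag{4.6}$$

Put $w=m^{2-d}$. On functions that depend only on the point of $N$, the Laplacian of $M$ is $m^d\operatorname{div}_0(w\nabla_0)$. So the projection $Y$ of $X$ to $N$ is a time change of the diffusion with energy
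$$\mathcal E(f)=\int_Nw|\nabla f|^2.$$
This integral may be computed in any conformal metric on $N$, in particular the flat one. We write $\mathcal E_D$ for the integral over a set $D$.

Let $f_Q$ be the mean of $f$ over the equator of $Q$, and let $\sigma$ denote flat length. Suppose that $Q$ has order $j$, and that $Q'$ is glued to $Q$ along a slit or a horizontal arc. The Poincaré and trace inequalities give
$$|f_Q-f_{Q'}|^2\le Cm_j^{d-2}\,\mathcal E_{Q\cup Q'}(f),\qquad
2^j\int_{\text{equator of }Q}|f-f_Q|^2d\sigma\le Cm_j^{d-2}\,\mathcal E_Q(f).\tag{4.7}$$
The constants are uniform because, up to scaling, only finitely many configurations occur.

Finally, define
$$a(x)=\int_{y(x)}^{y_*}\frac{ds}{w(s)},\qquad x\in N.$$
In the flat metric, $w|\nabla a|=1$ and $\operatorname{div}(w\nabla a)=0$ away from $o$. The flux through each level set is $1$, and $\{a\ge t\}$ is compact for every $t>0$. So $a$ is the Green function of $\mathcal E$ with pole $o$. In particular, $Y$ is transient and $a(Y_t)\to0$ as $t\uparrow\zeta$. By (4.2),
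$$a\ge c/m_j\quad\text{on stage }j.\tag{4.8}$$

The first lemma consists of standard facts about expanders. The pruning argument in part (ii) is that of [BBCES].

**Lemma 4.2.** *(i) If a function $f$ on $V_j$ vanishes on at least half of the vertices, then*
$$\sum_vf(v)^2\le C\sum_{v\sim v'}(f(v)-f(v'))^2.$$

*(ii) Let $U\subset V_j$ with $|U|\ge\theta2^j$, where $0<\theta\le1/2$. There is a set $W$ of at least $\frac78\,2^j$ vertices, all within graph distance $C\log(1/\theta)$ of $U$, such that*
$$\sum_{v\in W}(f(v)-\bar f)^2\le C\sum_{\substack{v\sim v'\\ v,v'\in W}}(f(v)-f(v'))^2\tag{4.9}$$
*for every function $f$ on $W$. Here $\bar f$ is the mean of $f$ over $W$. The constants depend only on $h$.*

**Proof.** (i) Apply (4.3) to the level sets of $f^2$ and then use the Cauchy–Schwarz inequality:
$$h\sum f^2\le\sum_{v\sim v'}|f(v)^2-f(v')^2|\le\Big(6\sum f^2\Big)^{1/2}\Big(\sum_{v\sim v'}(f(v)-f(v'))^2\Big)^{1/2}.$$

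(ii) Define $\delta$ by $\delta(1+6/h)=1/8$. Enlarge $U$ repeatedly by adding all of its neighbors. While the set contains at most half of the vertices, each step multiplies its size by at least $1+h/3$. After that, each step multiplies the size of its complement by at most $1-h/3$. After $C\log(1/\theta)$ steps, the complement $F$ has at most $\delta2^j$ vertices.

Let $D$ be a largest subset of $V_j\setminus F$, possibly empty, such that
$$|D|\le\tfrac34\,2^j,\qquad e\big(D,V_j\setminus(F\cup D)\big)\le\tfrac h2|D|.$$
By (4.3), $h|D|\le\frac h2|D|+3|F|$. Hence $|F|+|D|\le\frac18\,2^j$. Put $W=V_j\setminus(F\cup D)$.

If $D'\subset W$ is nonempty and $|D'|\le|W|/2$, then $e(D',W\setminus D')>\frac h2|D'|$. Otherwise $D\cup D'$ would contradict the choice of $D$. The proof of (i) therefore works in the graph induced on $W$. Applying it to the positive and negative parts of $f$ minus a median gives (4.9). ∎

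The next lemma is the main probabilistic estimate. It must hold in all distant blocks simultaneously, and there are exponentially many blocks in each stage. Put
$$\ell_j=\exp(-m_j^{2/3}),\qquad\theta_j=\ell_j^2.$$

**Lemma 4.3.** *Almost surely, for all large $j$, the process $Y$ meets at least $\theta_j2^j$ equators in every block of stage $j$.*

**Proof.** The event does not depend on any initial segment of the path. Its probability is therefore a harmonic function of the starting point. By the maximum principle, it suffices to start at $o$.

Fix a block of stage $j$, with $j$ large. The union $\Gamma$ of its equators is a level set $\{a=t\}$, and $\sigma$ restricted to $\Gamma$ is a probability measure. The function $a-t$ is the Green function of $\{a>t\}$ with pole $o$, and $w|\nabla a|=1$. Hence $Y_{T_\Gamma}$ has law $\sigma$.

Let $L$ be the local time of the local martingale $a(Y)$ at level $t$. By Tanaka's formula, $\min(a(Y),t)+L/2$ is a local martingale. Also,
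$$-\operatorname{div}(w\nabla\min(a,t))=\sigma.$$
So $L$ is the additive functional associated with the measure $2\sigma$.

Let $U\subset V_j$ with $|U|\le\theta_j2^j$, and let $F$ be the union of the equators whose labels are not in $U$. If $f\in C_c^\infty(N\setminus F)$, then $f_{Q_v}=0$ for $v\notin U$. Lemma 4.2(i) and (4.7) give
$$\int_\Gamma f^2d\sigma\le CR_j\,\mathcal E(f).\tag{4.10}$$

Let $G_F$ be the Green function of $\mathcal E$ on $N\setminus F$, extended by zero. Define
$$\mathcal G\phi(x)=\int_\Gamma G_F(x,z)\phi(z)\,\sigma(dz).$$
The variational formula for Green energy and (4.10) imply
$$\langle\phi,\mathcal G\phi\rangle_\sigma
=\sup_{0\ne f\in C_c^\infty(N\setminus F)}\frac{\langle\phi,f\rangle_\sigma^2}{\mathcal E(f)}
\le CR_j\|\phi\|_{L^2(\sigma)}^2.$$
The positive symmetric operator $\mathcal G$ therefore has norm at most $CR_j$ on $L^2(\sigma)$. By the strong Markov property at $T_\Gamma$ and Kac's moment formula [FP],
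$$\mathbf E_o\big[(L_{T_F\wedge\zeta})^p\big]=p!\,\langle1,(2\mathcal G)^p1\rangle_\sigma\le p!\,(CR_j)^p,\qquad p=1,2,\dots$$
Summing the exponential series and using Markov's inequality, we obtain
$$\mathbf P_o(Y\text{ never meets }F,\ L_\zeta\ge\ell_j)\le2\exp(-c\ell_j/R_j).\tag{4.11}$$

There are at most $\exp(2^j\theta_j\log(e/\theta_j))$ choices of $U$. Since $m_j\to\infty$,
$$2^j\theta_j\log(e/\theta_j)=o(2^j\ell_jm_j^{2-d})=o(\ell_j/R_j).$$
Since $m_j\le j$, we also have $\ell_j/R_j\ge2^{j/2}$ for large $j$. Summing (4.11) over $U$ gives
$$\mathbf P_o\big(Y\text{ meets fewer than }\theta_j2^j\text{ equators of the block},\ L_\zeta\ge\ell_j\big)\le2\exp(-c2^{j/2}).$$
As $n_j\le2^{j+2}$, these probabilities are summable over all blocks. Almost surely, only finitely many of the events occur.

It remains to check that $L_\zeta\ge\ell_j$ in all distant blocks. After $Y$ reaches the bottom of stage $1$, the process $a(Y)$ is a time change of one-dimensional Brownian motion run until it hits $0$. The levels $t$ in stage $j$ tend to $0$ uniformly as $j\to\infty$. Lemma 2.3 and (4.8) show that almost surely, for all large $j$ and all blocks of stage $j$,
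$$L_\zeta\ge\exp(-t^{-1/2})\ge\exp(-C\sqrt{m_j})\ge\ell_j.\qquad∎$$

**Proof of Theorem 4.1.** (i) By Lemma 2.1(i), we may assume that $M$ is not recurrent. Let $g=G(x_0,\cdot)$, and let $B_0$ be the ball of radius $5\sup\rho$ about $x_0$.

For $x\notin B_0$, the function $g$ is positive and harmonic on $B(x,4\rho(x))$. By (4.1) and the Cheng–Yau gradient estimate [CY], we have $|\nabla\log g|\le C/\rho(x)$ on $B(x,\rho(x))$. Hence
$$C^{-1}g(x)\le g\le Cg(x)\quad\text{on }\overline{B(x,\rho(x))}.\tag{4.12}$$
Bishop's volume comparison and the boundedness of $\rho$ give
$$\operatorname{cap}\overline{B(x,\rho(x))}\le\rho(x)^{-2}\operatorname{vol}B(x,2\rho(x))\le C\rho(x)^{d-2}\le C.$$
By (2.1), $\mathbf P(x\in S_\rho)\le Cg(x)$ for $x\notin B_0$.

Define $u=\log\log(1/g)$ where $g<1/e$, and $u=0$ elsewhere. This function is locally Lipschitz. By (2.2),
$$\mathbf E\int_{S_\rho\setminus B_0}|\nabla u|^2
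\le C\int_{\{g<1/e\}}\frac{|\nabla g|^2}{g\log^2g}
\le C\int_0^{1/e}\frac{dt}{t\log^2t}<\infty.$$
Thus $\int_{S_\rho}|\nabla u|^2<\infty$ almost surely.

Suppose that $x_i\in S_\rho$ and $|x_i|\to\infty$. Choose times $t_i$ with $X_{t_i}\in B(x_i,\rho(x_i))$. Then $t_i\to\zeta$, so Lemma 2.2 and (4.12) give $g(x_i)\to0$. Hence $u(x)\to\infty$ as $|x|\to\infty$ within $S_\rho$.

The functions $(1-u/i)^+$ therefore have bounded support in $S_\rho$. They tend to $1$, and their Dirichlet integrals over $S_\rho$ tend to $0$. So $S_\rho$ is recurrent.

If the Ricci curvature is bounded below, every constant $\rho$ satisfies (4.1) for a suitable $\Lambda$. Apply the result to all integer radii and use Lemma 2.1(i).

(ii) Take the manifold (4.4). The curvature bound is (4.5). Fix a path for which the conclusion of Lemma 4.3 holds, and fix any $r>0$. Number the blocks $D_1,D_2,\dots$ in order of height, and let $j(b)$ be the order of $D_b$.

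In each distant block $D_b$, apply Lemma 4.2(ii) to the set of cells whose equators are visited. We obtain a family $W_b$ containing at least $7/8$ of the cells. By (4.6), for $Q\in W_b$ every point of $Q\times\mathbb T$ is within distance
$$\frac{C\log(1/\theta_j)}{m_j}\le Cm_j^{-1/3},\qquad j=j(b),$$
of $\mathcal X$. So there is $b_0$ such that, for all $b\ge b_0$, the closed cells in $W_b$ lie in the open set
$$S'=\{x\in N:\{x\}\times\mathbb T\subset S_r\}.$$

Let $\Phi\in W^{1,2}(S_r)$ have bounded support, and let $f$ be its average over $\mathbb T$, defined on $S'$. Jensen's inequality gives $\mathcal E_{S'}(f)\le\int_{S_r}|\nabla\Phi|^2$. For $b\ge b_0$, let $\bar f_b$ be the mean of $f_Q$ over $Q\in W_b$, and put $e_b=\mathcal E_{S'\cap D_b}(f)$. By (4.9) and (4.7),
$$\sum_{Q\in W_b}(f_Q-\bar f_b)^2\le Cm_{j(b)}^{d-2}e_b.\tag{4.13}$$

Each cell $Q'$ of $D_{b+1}$ sits on one cell $Q$ of $D_b$. The number of cells sitting on $Q$ is the same for all $Q$ in $D_b$, either one or two. So for at least $3/4$ of the cells $Q'$, we have both $Q'\in W_{b+1}$ and $Q\in W_b$. For each such pair, write
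$$\bar f_b-\bar f_{b+1}=(\bar f_b-f_Q)+(f_Q-f_{Q'})+(f_{Q'}-\bar f_{b+1}).$$
Square this identity and sum over the pairs. Using (4.7) and (4.13), and dividing by the number of pairs, we get
$$(\bar f_b-\bar f_{b+1})^2\le CR_{j(b)}(e_b+e_{b+1}).$$

Since $\Phi$ has bounded support, $\bar f_b=0$ for large $b$. Summing the increments and using the Cauchy–Schwarz inequality yields
$$\bar f_{b_0}^{\,2}\le C\Big(\sum_jn_jR_j\Big)\int_{S_r}|\nabla\Phi|^2.$$
The series converges by (4.2). If $S_r$ were recurrent, Lemma 2.1(ii) would give functions $\Phi$ for which the left side tends to $1$ and the right side tends to $0$. Therefore $S_r$ is not recurrent. ∎

**Remark 4.4.** The boundedness of $\rho$ in Theorem 4.1(i) is needed even when the curvature is bounded, in the following sense. Let $\omega$ be any positive continuous nondecreasing function tending to infinity. Carry out the construction with $d=2$ and $k=\omega$, and give $N$ the complete metric $\mathsf g_0$, which has bounded curvature.

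The Brownian range and the Dirichlet integral are unchanged by this conformal change. The selected cells of stage $j$ lie within $\mathsf g_0$-distance $Cm_j^{2/3}=o(\omega(j))$ of the range, and $|x|\ge j$ on that stage for large $j$. The proof of Theorem 4.1(ii) now shows that the sausage of radius $\rho(x)=\omega(|x|)$ is almost surely not recurrent.
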